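\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\sd}{\overset{\mathrm{sd}}{\to}}
\newcommand{\pto}{\overset{p}{\to}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{A short proof of near-optimal jump activity estimation\\ in semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jump activity index of an asset price describes how quickly its small jumps accumulate. Bull (2016) showed that a multi-scale count of large increments estimates this index at a near-optimal rate, with a mixed Gaussian limit. We give a short, self-contained proof of his theorem. We show that the multi-scale count is close in $L^1$ to a single Poisson integral, and find the limit of that integral from its exponential martingale. The proof uses only basic stochastic calculus, and needs fewer assumptions than the original.
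\end{abstract}

\section{Introduction}

Many models of asset prices combine a diffusion with infinitely many small jumps. For a semimartingale log-price $X_t$ on $[0,1]$, the abundance of these jumps is described by the jump activity index
\[
\beta=\inf\Bigl\{r\ge0:\sum_{s\le1}|X_s-X_{s-}|^r<\infty\ \text{a.s.}\Bigr\}.
\]
The index separates competing models, and governs how well the volatility can be recovered. Estimating it from observations $X_{j/n}$, $j=0,\dots,n-1$, is difficult, because the diffusion masks jumps smaller than about $n^{-1/2}$.

For stable-like jumps, A\"it-Sahalia and Jacod (2009) obtained the rate $n^{-\beta/10}$ by counting large increments, and Jing et al.\ (2012) reached $n^{-\beta/8}$ by smoothing the counts. The Fisher information bounds of A\"it-Sahalia and Jacod (2012) give the benchmark $n^{-\beta/4}$, up to logarithms. The rate $n^{-\beta/4+\varepsilon}$ was attained by Rei\ss\ (2013) for L\'evy processes, and by Bull (2016) for semimartingales. Mies (2020) later removed the polynomial loss in the L\'evy case, with a different estimate.

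Our subject is the limit theorem of Bull (2016), whose original proof is the only one we know. That proof computes the mean of the counts by Fourier inversion, from a sharp expansion of conditional characteristic functions. It then computes covariances between overlapping increments, and uses martingale representation to verify the conditions of a stable limit theorem for triangular arrays. Three of the underlying approximations are proved in a separate supplement.

In the following, we will avoid these calculations by showing that the multi-scale count is close to a count of the jumps themselves. One application of It\^o's formula bounds the variance of the difference. To bound its mean, we freeze the coefficients of $X_t$, and make a Taylor expansion in time. The error from freezing, which is delicate for characteristic functions, here needs only the Cauchy--Schwarz inequality, because the counting function is flat near zero and increments rarely leave the flat region. What remains is a single Poisson integral, with no overlaps or time-scales, whose limit can be found directly.

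The ingredients have precedents. Comparing counts of increments with counts of jumps is the approach of A\"it-Sahalia and Jacod (2009, 2012), at one time-scale and slower rates. The expansion in time is the iterated Dynkin formula, used by Figueroa-L\'opez and Houdr\'e (2009), and applied to single-scale jump activity estimates for Markov processes by Mies (2021). Deducing stable limits from weak convergence of an exponential martingale adapts the method of McLeish (1974); see Aldous and Eagleson (1978) and Hall and Heyde (1980, Chapter~3). Localisation, the freezing of coefficients and the final delta-method step are standard, and also appear in Bull (2016).

Section~\ref{sec:est} recalls the estimates, Section~\ref{sec:the} states the theorem, and Section~\ref{sec:pro} proves it. As the estimates are unchanged, we refer to Bull (2016) for simulations.

\section{Jump activity estimates}\label{sec:est}

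We first recall the construction of Bull (2016). Fix a number of time-scales $m\ge1$, and an even Schwartz function $K:\R\to[0,1]$ with $K=1$ near zero. The symmetrised increments and their weights are
\[
\Delta X_{j,k,n}=\sum_{l=0}^{2k-1}(-1)^{l+1}\bigl(X_{(j+l+1)/n}-X_{(j+l)/n}\bigr),
\qquad
w_k=\frac{(-1)^{k+1}}{2k}\binom mk,
\]
and the counts at inverse threshold $\tau>0$ are
\[
\widehat A_n'(\tau)=\sum_{j=0}^{n-2m-1}\sum_{k=1}^m w_k\bigl(1-K(\tau\Delta X_{j,k,n})\bigr),
\qquad
\widehat A_n(\tau)=0\vee\widehat A_n'(\tau).
\]
Given a sequence $\tau_n>0$ and a ratio $\rho>0$, $\rho\ne1$, the estimate of $\beta$ is
\[
\widehat\beta_n=0\vee\log_\rho\bigl(\widehat A_n(\rho\tau_n)/\widehat A_n(\tau_n)\bigr)\wedge2,
\]
where $0/0=1$.

Its variance will involve the constants
\begin{gather*}
K_\beta=\int_\R(1-K(y))|y|^{-1-\beta}\,dy,\qquad
K_{\beta,\rho}=\int_\R(K(y)-K(\rho y))^2|y|^{-1-\beta}\,dy,\\
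C_{\beta,\rho}=\frac{K_{\beta,\rho}}{\rho^\beta(\log\rho)^2K_\beta^2}.
\end{gather*}
These are continuous in $\beta>0$, by dominated convergence. They are also positive, since $K(\rho\,\cdot)=K$ would force $K\equiv1$. The estimated variance and standardised error are
\[
\widehat\sigma_{\rho,n}^2=\frac{C_{\widehat\beta_n,\rho}K_{\widehat\beta_n}\tau_n^{\widehat\beta_n}}{\widehat A_n(\tau_n)},
\qquad
\widehat U_n(\beta)=\frac{\tau_n^{\widehat\beta_n/2}(\widehat\beta_n-\beta)}{\widehat\sigma_{\rho,n}},
\]
with $\widehat U_n(\beta)=-\infty$ if $\widehat\beta_n=0$. Writing $\Phi$ for the standard Gaussian distribution function, the confidence interval at level $\gamma$ is
\[
\widehat I_n(\gamma)=\bigl\{\beta\in(0,2):|\widehat U_n(\beta)|\le\Phi^{-1}\bigl(\tfrac12(1+\gamma)\bigr)\bigr\}.
\]

\section{Theoretical results}\label{sec:the}

We work in the model of Bull (2016, Assumption~1).

\begin{assumption}\label{ass:model}
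Let $\beta\in(0,2)$. On a filtered probability space $(\Omega,\F,(\F_t),\P)$, let $B$ and $B'$ be $(\F_t)$-Brownian motions, and $\mu$ an $(\F_t)$-Poisson random measure with intensity $dx\,ds$, all three independent. Suppose that
\begin{align*}
X_t&=\int_0^tb_s\,ds+\int_0^tc_s\,dB_s+\sum_\pm\int_0^t\gamma_s^\pm\,dL_s^\pm+\int_0^t\!\!\int_\R\delta_s(x)\,\mu(dx,ds),\\
L_t^\pm&=\int_0^t\!\!\int_\R\delta^\pm(x)\bigl(\mu(dx,ds)-1_{\delta^\pm(x)<1}\,dx\,ds\bigr),\\
c_t&=c_0+\int_0^t\bigl(b_s^c\,ds+H_s\,dB_s+H_s'\,dB_s'\bigr)+\int_0^t\!\!\int_\R\delta_s^c(x)\bigl(\mu(dx,ds)-1_{|\delta_s^c(x)|<1}\,dx\,ds\bigr),
\end{align*}
where $b,\gamma^\pm,\delta,b^c,H,H',\delta^c$ are predictable, and the following hold.
\begin{enumerate}
\item[(i)] The deterministic functions $\delta^\pm\ge0$ have disjoint supports, and $\int_\R1\wedge\delta^\pm(x)^2\,dx<\infty$. For some $\upsilon_2<\beta-1$, their tails $\overline F^\pm(y)=\int_\R1_{\delta^\pm(x)>y}\,dx$ satisfy
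\[
\overline F^\pm(y)=\beta^{-1}y^{-\beta}+O(y^{-\upsilon_2}),\qquad y\in(0,1).
\]
\item[(ii)] The processes $b,\gamma^\pm,b^c,H,H'$ and $\int_\R1\wedge\delta_s^c(x)^2\,dx$ are locally bounded. So is $\int_\R1\wedge|\delta_s(x)|^{\upsilon_1}\,dx$, for some $\upsilon_1\in(0,\beta/2)$.
\item[(iii)] There are stopping times $T_q\to\infty$ such that, for each $q$ and each $V\in\{b,H,\gamma^+,\gamma^-\}$,
\[
\E\bigl[(V_{s\wedge T_q}-V_{t\wedge T_q})^2\mid\F_t\bigr]=O(s-t),\qquad\text{uniformly in }0\le t\le s\le1.
\]
\end{enumerate}
\end{assumption}

The amount of stable-like activity is measured by
\[
\overline\gamma_s=\tfrac12\bigl(|\gamma_s^+|^\beta+|\gamma_s^-|^\beta\bigr),\qquad
\overline\Gamma_1=\int_0^1\overline\gamma_s\,ds.
\]
We write $Z_n\sd Z$ for stable convergence in distribution. This means that $Z$ is defined on an extension of the probability space, and $\E[\zeta\varphi(Z_n)]\to\E[\zeta\varphi(Z)]$ for all bounded $\F$-measurable $\zeta$ and bounded continuous $\varphi$. For convergence on an event, we require this only when $\zeta$ vanishes outside the event.

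We will prove the following results, which are Theorem~1 and Corollary~1 of Bull (2016).

\begin{theorem}\label{thm:lim}
Let Assumption~\ref{ass:model} hold, and take $\tau_n=Cn^\alpha$, where $C>0$ and $\alpha=m/(2(m+1))$. Put $\sigma_{\beta,\rho}^2=C_{\beta,\rho}/\overline\Gamma_1$, and let $Z$ be standard Gaussian given $\F$. On the event $\overline\Gamma_1>0$,
\[
\tau_n^{\beta/2}(\widehat\beta_n-\beta)\sd\sigma_{\beta,\rho}Z,\qquad
\widehat\sigma_{\rho,n}^2\pto\sigma_{\beta,\rho}^2,\qquad
\widehat U_n(\beta)\sd Z.
\]
\end{theorem}

\begin{corollary}\label{cor:lim}
If also $\P(\overline\Gamma_1>0)>0$ and $\gamma\in(0,1)$, then $\P(\beta\in\widehat I_n(\gamma)\mid\overline\Gamma_1>0)\to\gamma$. On the event $\overline\Gamma_1>0$, the length of $\widehat I_n(\gamma)$ is $O_p(\tau_n^{-\beta/2})$.
\end{corollary}

Our proof gives slightly more. It never uses condition (iii) for $b$ or $H$, and it needs only $\upsilon_2<\beta/2$, which is weaker than $\upsilon_2<\beta-1$. The semimartingale form of $c$ serves only to bound its increments in mean square.

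\section{Proofs}\label{sec:pro}

Section~\ref{sec:tr} localises the model and gives two elementary bounds. Section~\ref{sec:mp} compares the counts with a Poisson integral, and finds the limit of that integral.

\subsection{Technical results}\label{sec:tr}

Let $\tmu(dx,ds)=\mu(dx,ds)-dx\,ds$. We write $\lesssim$ and $O(\cdot)$ for bounds with a deterministic constant, which does not depend on $n$, $j$ or time. We begin by reducing to a bounded model.

\begin{assumption}\label{ass:bd}
We have $X=X'+J$, where $\phi_s(x)=\gamma_s^+\delta^+(x)+\gamma_s^-\delta^-(x)$ and
\[
X_t'=\int_0^tb_s\,ds+\int_0^tc_s\,dB_s+\int_0^t\!\!\int_\R\phi_s(x)\,\tmu(dx,ds),\qquad
J_t=\int_0^t\!\!\int_\R\delta_s(x)\,\mu(dx,ds).
\]
Moreover, for some $\upsilon\in(0,\beta/2)$:
\begin{enumerate}
\item[(i)] the functions $\delta^\pm\ge0$ are square-integrable with disjoint supports, and $|\overline F^\pm(y)-\beta^{-1}y^{-\beta}|\lesssim y^{-\upsilon}$ for all $y>0$;
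\item[(ii)] $b$, $c$, $\gamma^\pm$ and $\int_\R1\wedge|\delta_s(x)|^\upsilon\,dx$ are bounded; and
\item[(iii)] $\E[(V_s-V_t)^2]\lesssim|s-t|$ for $V\in\{c,\gamma^+,\gamma^-\}$.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:loc}
It suffices to prove Theorem~\ref{thm:lim} under Assumption~\ref{ass:bd}.
\end{lemma}

\begin{proof}
Let Assumption~\ref{ass:model} hold, and put $\upsilon=\upsilon_1\vee\upsilon_2\in(0,\beta/2)$. The sets $\{\delta^\pm\ge1\}$ have finite measure, and the jumps they produce are uncompensated. We may therefore move these jumps into $\delta_s(x)$, keeping $\int_\R1\wedge|\delta_s(x)|^\upsilon\,dx$ locally bounded. This changes $\overline F^\pm$ by a constant on $(0,1)$, and makes it zero on $[1,\infty)$, which gives (i).

Let $\pi_q$ be the projection onto $[-q,q]$. Choose stopping times $S_q\to\infty$ up to which $b^c,H,H'$ and $\int_\R1\wedge\delta_s^c(x)^2\,dx$ are bounded, and replace $b_s,c_s,\gamma_s^\pm,\delta_s$ by
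\[
\pi_q(b_s),\qquad\pi_q(c_{s\wedge S_q}),\qquad\pi_q(\gamma^\pm_{s\wedge T_q}),\qquad
\delta_s\,1_{\int1\wedge|\delta_s(x)|^\upsilon dx\le q}.
\]
Then (ii) holds, as does (iii) for $\gamma^\pm$, since $\pi_q$ is Lipschitz. Over $(t,s]$, the stopped volatility has a jump of size at least one with probability $O(s-t)$, and the remaining terms in its increment have second moment $O(s-t)$. As $\pi_q$ is bounded and Lipschitz, (iii) follows for $c$.

On an event whose probability tends to one as $q\to\infty$, the replacement leaves the coefficients unchanged on $[0,1]$, and hence also $X$ and $\overline\Gamma_1$. The conclusions of the theorem thus carry over to the original model.
\end{proof}

From now on, Assumption~\ref{ass:bd} is in force, and $n$ is large. Set
\[
h=1/n,\qquad\tau=\tau_n,\qquad\theta=h\tau^2,\qquad\lambda=h\tau^\beta.
\]
For an increment of $\tau X'$ over one step, $\theta$ is the order of the variance, and $\lambda$ is the order of the chance of a large jump. Our choice of $\tau_n$ gives
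\begin{equation}\label{eq:scales}
h\le\lambda\le\theta\to0,\qquad\theta^{m+1}\lesssim h.
\end{equation}
Since $m$th differences annihilate polynomials of degree less than $m$, the weights satisfy
\begin{equation}\label{eq:w}
\sum_{k=1}^mw_k(2k)^p=\sum_{k=1}^m(-1)^{k+1}\binom mk(2k)^{p-1}=1_{p=1},\qquad p=1,\dots,m.
\end{equation}

Call $g:\R\to\R$ a \emph{test function} if it is even, vanishes near zero, and has a Schwartz derivative. Then $g$ and all its derivatives are bounded, $|g(y)|\lesssim1\wedge y^2$, and $g^2$ is also a test function. Define
\[
\Lambda(g)=\int_\R g(y)|y|^{-1-\beta}\,dy,\qquad
\ell_s(g)=\int_\R g(\tau\phi_s(x))\,dx.
\]
The stable-like form of the jumps enters only through the next lemma.

\begin{lemma}\label{lem:int}
If $g$ is a test function, or $g(y)=1\wedge y^2$, then
\[
\ell_s(g)=\tau^\beta\Lambda(g)\overline\gamma_s+O(\tau^\upsilon).
\]
\end{lemma}

\begin{proof}
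In either case, $\int_0^\infty|g'(y)|(y^{-\beta}+y^{-\upsilon})\,dy<\infty$. By Fubini's theorem and integration by parts, uniformly in $u>0$,
\[
\int_\R g(u\delta^\pm(x))\,dx=\int_0^\infty g'(y)\overline F^\pm(y/u)\,dy=\tfrac12u^\beta\Lambda(g)+O(u^\upsilon).
\]
The outer expressions both vanish at $u=0$. Take $u=\tau|\gamma_s^\pm|$ and add, using the evenness of $g$ and the disjoint supports of $\delta^\pm$.
\end{proof}

We next describe the increments. Fix $j\in\{0,\dots,n-2m-1\}$, put $t=jh$, and let $a_s=(-1)^{l+1}$ for $s\in(t+lh,t+(l+1)h]$. For $s\in[t,t+2mh]$, define
\[
Y_s=\tau\int_t^sa_u\,dX_u',\qquad z_s(x)=\tau a_s\phi_s(x),
\]
so that $Y_{t+2kh}=\tau\Delta X'_{j,k,n}$. By Assumption~\ref{ass:bd} and Lemma~\ref{lem:int}, the jump sizes $z_s$ satisfy
\begin{equation}\label{eq:z}
\int_\R z_s^2\,dx\lesssim\tau^2,\qquad\int_\R1\wedge z_s^2\,dx\lesssim\tau^\beta.
\end{equation}

\begin{lemma}\label{lem:tail}
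We have $\E[Y_s^2]\lesssim\theta$, and for each fixed $r>0$, $\P(|Y_s|>r)\lesssim\lambda$.
\end{lemma}

\begin{proof}
The first bound follows from It\^o's isometry and \eqref{eq:z}. For the second, write
\[
Y_s=\int_t^s\Bigl(\tau a_ub_u-\int_{|z_u|>1}z_u\,dx\Bigr)du
+\int_t^s\tau a_uc_u\,dB_u
+\int_t^s\!\!\int_{|z_u|\le1}z_u\,d\tmu
+\int_t^s\!\!\int_{|z_u|>1}z_u\,d\mu.
\]
By \eqref{eq:z}, the first term is $O(\theta)$, and so is eventually smaller than $r/3$ in absolute value. By the Burkholder--Davis--Gundy inequality and \eqref{eq:scales}, the second has $(2m+2)$th moment $O(\theta^{m+1})=O(\lambda)$. By \eqref{eq:z} again, the third has second moment $O(\lambda)$, and the fourth is nonzero with probability $O(\lambda)$. Markov's inequality completes the proof.
\end{proof}

\subsection{Main proofs}\label{sec:mp}

Fix a test function $g$, vanishing on $[-r,r]$. We will compare the multi-scale count with a count of jumps, defined respectively by
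\[
A_n(g)=\sum_{j=0}^{n-2m-1}\sum_{k=1}^mw_k\,g(\tau\Delta X_{j,k,n}),\qquad
N_s=\int_0^s\!\!\int_\R g(\tau\phi_u(x))\,\mu(dx,du).
\]
With $j$, $t$ and $Y$ as above, the local errors in this comparison are
\[
D_s=g(Y_s)-(N_s-N_t),\qquad d_j=\sum_{k=1}^mw_kD_{t+2kh}.
\]
We first bound their second moments.

\begin{lemma}\label{lem:var}
We have $\E[d_j^2]\lesssim\theta\lambda$.
\end{lemma}

\begin{proof}
Let $Q(y,z)=g(y+z)-g(y)-g(z)$. Then
\begin{equation}\label{eq:Q}
|Q(y,z)|\lesssim|y|(1\wedge|z|),\qquad|Q(y,z)-g'(y)z|\lesssim z^2.
\end{equation}
The first bound holds because $Q(0,z)=0$ and $\partial_yQ=g'(y+z)-g'(y)$, and the second by Taylor's theorem. As $g$ is even, $g(\tau\phi_u)=g(z_u)$, so It\^o's formula gives
\[
D_s=\int_t^s\tau a_uc_ug'(Y_u)\,dB_u+\int_t^s\!\!\int_\R Q(Y_{u-},z_u)\,d\tmu+\int_t^sR_u\,du,
\]
where
\[
R_u=\tau a_ub_ug'(Y_u)+\tfrac12\tau^2c_u^2g''(Y_u)+\int_\R\bigl(Q(Y_u,z_u)-g'(Y_u)z_u\bigr)\,dx.
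\]
By \eqref{eq:z} and \eqref{eq:Q}, we always have $|R_u|\lesssim\tau^2$. If $|Y_u|\le r$, then $g'(Y_u)=g''(Y_u)=0$. As $Q$ is bounded, the last integrand is then $O(1\wedge z_u^2)$, and $|R_u|\lesssim\tau^\beta$. Applying Lemma~\ref{lem:tail} to the three terms of $D_s$ in turn, we obtain
\[
\E[D_s^2]\lesssim h\tau^2\lambda+h\tau^\beta\theta+h^2(\tau^4\lambda+\tau^{2\beta})
=2\theta\lambda+\theta^2\lambda+\lambda^2\lesssim\theta\lambda.\qedhere
\]
\end{proof}

Next we bound the conditional means. This is the step in which the time-scales cancel.

\begin{lemma}\label{lem:mean}
Uniformly in $j$, $\E\bigl|\E[d_j\mid\F_{jh}]\bigr|=o(h\tau^{\beta/2})$.
\end{lemma}

\begin{proof}
We will show that the weighted sums of $g(Y_{t+2kh})$ and of $N_{t+2kh}-N_t$ both have conditional mean $h\ell_t(g)$, up to errors $o(h\tau^{\beta/2})$ in $L^1$.

For the first sum, drop the drift from $Y$, and freeze its other coefficients:
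\[
\overline Y_s=\tau\int_t^sa_uc_t\,dB_u+\tau\int_t^s\!\!\int_\R a_u\phi_t(x)\,\tmu(dx,du).
\]
Assumption~\ref{ass:bd} and It\^o's isometry give $\E[(\overline Y_s-Y_s)^2]\lesssim\tau^2h^2=\theta h$. Since $g'$ vanishes on $[-r,r]$, expanding $g$ about $Y_s$ shows that
\[
|g(\overline Y_s)-g(Y_s)|\lesssim1_{|Y_s|>r}\,|\overline Y_s-Y_s|+(\overline Y_s-Y_s)^2.
\]
Hence, by Cauchy--Schwarz and Lemma~\ref{lem:tail},
\begin{equation}\label{eq:freeze}
\E|g(\overline Y_s)-g(Y_s)|\lesssim(\lambda\theta h)^{1/2}+\theta h
=h\bigl(\tau^{\beta/2}\theta^{1/2}+\theta\bigr)=o(h\tau^{\beta/2}).
\end{equation}

On $(t,t+2kh]$, the sign $a_u$ takes each value for half of the time. Given $\F_t$, the variable $\overline Y_{t+2kh}$ is therefore distributed as the value at time $2kh$ of the symmetric L\'evy process with generator
\[
G\varphi(y)=\tfrac12\tau^2c_t^2\varphi''(y)+\tfrac12\int_\R\bigl(\varphi(y+\tau\phi_t(x))+\varphi(y-\tau\phi_t(x))-2\varphi(y)\bigr)\,dx.
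\]
On bounded functions with bounded derivatives of all orders, $G$ commutes with differentiation, and $\|G\varphi\|_\infty\lesssim\tau^2\|\varphi''\|_\infty$. Thus $\|G^{m+1}g\|_\infty\lesssim\tau^{2m+2}$. If $P_s$ is the associated semigroup, Dynkin's formula shows that the $p$th derivative of $s\mapsto P_sg(0)$ is $P_sG^pg(0)$. As $g(0)=0$, Taylor's theorem gives
\[
\E[g(\overline Y_{t+2kh})\mid\F_t]=\sum_{p=1}^m\frac{(2kh)^p}{p!}G^pg(0)+O(\theta^{m+1}).
\]
By \eqref{eq:w}, only the term $p=1$ survives the weighting. Since $Gg(0)=\ell_t(g)$ and $\theta^{m+1}\lesssim h$,
\[
\sum_{k=1}^mw_k\E[g(\overline Y_{t+2kh})\mid\F_t]=h\ell_t(g)+O(h).
\]
With \eqref{eq:freeze}, this proves the claim for the first sum.

For the second, $N$ has compensator $\int_0^s\ell_u(g)\,du$. The map $y\mapsto|y|^\beta$ is $(\beta/2)$-H\"older on bounded sets, so Assumption~\ref{ass:bd}(iii) and Jensen's inequality give $\E|\overline\gamma_u-\overline\gamma_t|\lesssim h^{\beta/4}$ for $u\in[t,t+2mh]$. By Lemma~\ref{lem:int},
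\[
\E|\ell_u(g)-\ell_t(g)|\lesssim\tau^\beta h^{\beta/4}+\tau^\upsilon
=\tau^{\beta/2}\theta^{\beta/4}+\tau^\upsilon=o(\tau^{\beta/2}).
\]
Thus $\E[N_{t+2kh}-N_t\mid\F_t]=2kh\,\ell_t(g)$, up to $o(h\tau^{\beta/2})$ in $L^1$. The claim follows, as $\sum_k2kw_k=1$.
\end{proof}

Summing the local errors now gives the comparison.

\begin{lemma}\label{lem:cmp}
We have $\E|A_n(g)-N_1|=o(\tau^{\beta/2})$.
\end{lemma}

\begin{proof}
We first replace $X$ by $X'$ in $A_n(g)$. Each jump of $J$ affects a bounded number of increments, $|g(y+z)-g(y)|\lesssim1\wedge|z|$, and $z\mapsto1\wedge|z|$ is subadditive. As $\upsilon<1$, the error in $L^1$ is at most a constant times
\[
\E\int_0^1\!\!\int_\R1\wedge|\tau\delta_s(x)|\,dx\,ds
\le\tau^\upsilon\,\E\int_0^1\!\!\int_\R1\wedge|\delta_s(x)|^\upsilon\,dx\,ds=o(\tau^{\beta/2}).
\]
After this replacement, the count equals
\[
\sum_jd_j+\int_0^1\kappa_s\,dN_s,\qquad
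\kappa_s=\sum_{k=1}^mw_k\sum_{j=0}^{n-2m-1}1_{jh<s\le(j+2k)h}.
\]
The function $\kappa$ is bounded, and equals $\sum_k2kw_k=1$ on $(2mh,1-2mh]$. By \eqref{eq:z}, the integral therefore differs from $N_1$ by $O(\lambda)=o(1)$ in $L^1$.

It remains to bound $\sum_jd_j$. By Lemma~\ref{lem:mean}, we may replace $d_j$ by $e_j=d_j-\E[d_j\mid\F_{jh}]$. Since $e_j$ is $\F_{(j+2m)h}$-measurable, it is orthogonal to $e_{j'}$ whenever $j'\ge j+2m$. Lemma~\ref{lem:var} then gives
\[
\E\Bigl[\Bigl(\sum_je_j\Bigr)^2\Bigr]\le4m\sum_j\E[d_j^2]\lesssim n\theta\lambda=\theta\tau^\beta=o(\tau^\beta).\qedhere
\]
\end{proof}

We can now read off the limit of the counts from that of $N_1$.

\begin{lemma}\label{lem:clt}
For every test function $g$,
\[
\tau^{-\beta/2}\bigl(A_n(g)-\tau^\beta\Lambda(g)\overline\Gamma_1\bigr)\sd\bigl(\Lambda(g^2)\overline\Gamma_1\bigr)^{1/2}Z.
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:int} and~\ref{lem:cmp}, the left-hand side is $M_1+o_p(1)$, where
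\[
M_s=\int_0^s\!\!\int_\R W\,d\tmu,\qquad W_u(x)=\tau^{-\beta/2}g(\tau\phi_u(x)).
\]
Using the boundedness of $g$, and Lemma~\ref{lem:int} for $g^2$, we have uniformly on $\Omega$,
\begin{equation}\label{eq:W}
\sup_{u,x}|W_u(x)|\to0,\qquad\int_0^1\!\!\int_\R W^2\,dx\,du\to\Lambda(g^2)\overline\Gamma_1.
\end{equation}
Fix $v\in\R$, and put
\[
\Psi_s=\int_0^s\!\!\int_\R\bigl(e^{ivW}-1-ivW\bigr)\,dx\,du,\qquad
\mathcal E_s=\exp(ivM_s-\Psi_s).
\]
By \eqref{eq:W}, $\Psi$ and $\mathcal E$ are bounded uniformly in $n$, and $\Psi_1\to-\tfrac12v^2\Lambda(g^2)\overline\Gamma_1$ uniformly on $\Omega$. By It\^o's formula,
\[
\mathcal E_1-1=\int_0^1\!\!\int_\R\mathcal E_{u-}\bigl(e^{ivW}-1\bigr)\,d\tmu.
\]

Let $\mathcal H$ be the Hilbert space of predictable functions in $L^2(\P\otimes du\otimes dx)$. The last integrand is $O(|W|)$, so by \eqref{eq:W} it is bounded in $\mathcal H$, and tends to zero uniformly. Its inner product with any integrable element of $\mathcal H$ thus tends to zero. Such elements are dense, so the integrand tends to zero weakly in $\mathcal H$.

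Integration against $\tmu$ is a linear isometry from $\mathcal H$ into $L^2(\Omega,\F,\P)$, and so preserves weak convergence. Hence $\mathcal E_1\to1$ weakly in $L^2(\Omega,\F,\P)$. For any bounded $\F$-measurable $\zeta$, we deduce that
\[
\E[\zeta e^{ivM_1}]=\E[\zeta e^{\Psi_1}\mathcal E_1]\to\E\bigl[\zeta\exp\bigl(-\tfrac12v^2\Lambda(g^2)\overline\Gamma_1\bigr)\bigr].
\]
The result follows from L\'evy's continuity theorem, applied under the measures $\zeta\,d\P$ with $\zeta\ge0$.
\end{proof}

Finally, we deduce the theorem. We will use Slutsky's lemma in its stable form: if $Z_n\sd Z$ and $V_n\pto V$ on $\Omega$, then $(Z_n,V_n)\sd(Z,V)$ [Jacod and Protter (2012), equation~(2.2.5)].

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
Consider the test functions $f=1-K$ and $g(y)=\rho^{-\beta}f(\rho y)-f(y)$. They satisfy
\[
\widehat A_n'(\tau)=A_n(f),\qquad\widehat A_n'(\rho\tau)=\rho^\beta\bigl(A_n(f)+A_n(g)\bigr).
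\]
We have $\Lambda(f)=K_\beta$. The scaling rule $\Lambda(\varphi(\rho\,\cdot))=\rho^\beta\Lambda(\varphi)$ gives $\Lambda(g)=0$, and
\[
\Lambda(g^2)=\rho^{-\beta}\bigl((1+\rho^\beta)\Lambda(f^2)-2\Lambda(f\,f(\rho\,\cdot))\bigr)=\rho^{-\beta}K_{\beta,\rho}.
\]
Lemma~\ref{lem:clt} thus shows that
\[
\tau^{-\beta}A_n(f)\pto K_\beta\overline\Gamma_1,\qquad
\tau^{-\beta/2}A_n(g)\sd\bigl(\rho^{-\beta}K_{\beta,\rho}\overline\Gamma_1\bigr)^{1/2}Z.
\]

Now restrict to the event $\overline\Gamma_1>0$, where $A_n(g)/A_n(f)=O_p(\tau^{-\beta/2})$. Outside an event of vanishing probability, neither the counts nor the estimate are clipped, and
\[
\widehat\beta_n-\beta=\log_\rho\Bigl(1+\frac{A_n(g)}{A_n(f)}\Bigr)
=\frac{A_n(g)}{A_n(f)\log\rho}+O_p(\tau^{-\beta}).
\]
Hence $\tau^{\beta/2}(\widehat\beta_n-\beta)$ converges stably to a variable which, given $\F$, is centred Gaussian with variance
\[
\frac{\rho^{-\beta}K_{\beta,\rho}\overline\Gamma_1}{(K_\beta\overline\Gamma_1\log\rho)^2}=\sigma_{\beta,\rho}^2.
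\]
This is the first claim. It implies that $(\widehat\beta_n-\beta)\log\tau\pto0$, and so $\tau^{\widehat\beta_n-\beta}\pto1$. By continuity of $K_\beta$ and $C_{\beta,\rho}$ in $\beta$,
\[
\widehat\sigma_{\rho,n}^2=\frac{C_{\widehat\beta_n,\rho}K_{\widehat\beta_n}\tau^{\widehat\beta_n-\beta}}{\tau^{-\beta}\widehat A_n(\tau)}\pto\sigma_{\beta,\rho}^2>0.
\]
Slutsky's lemma then gives $\widehat U_n(\beta)\sd Z$.
\end{proof}

The coverage statement in Corollary~\ref{cor:lim} follows from this last limit, taking $\zeta=1_{\overline\Gamma_1>0}$. The length of $\widehat I_n(\gamma)$ is at most $2\Phi^{-1}(\frac12(1+\gamma))\,\widehat\sigma_{\rho,n}\tau^{-\widehat\beta_n/2}$, which is $O_p(\tau^{-\beta/2})$ on the same event.

\end{document}
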